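\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{technical}{Ingredients of the proofs}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\Delta}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
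\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Two integral identities and Ricci-flat metrics]{Two integral identities and the stability of Ricci-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Haslhofer's three theorems on Perelman's $\lambda$-functional near a compact integrable Ricci-flat metric: (A) linear stability implies local maximality, (B) the {\L}ojasiewicz inequality holds with exponent $1/2$, (C) the gradient of $\lambda$ controls the Ricci tensor. The proofs differentiate neither $\lambda$ nor its minimizer with respect to the metric. Instead, we use an exact formula for $\lambda$ in terms of Christoffel symbols, and the Bochner formula. The latter gives a weighted form of (C) for every closed Riemannian manifold, with a constant depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

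Let $M^n$ be a closed connected manifold. The Ricci-flat metrics on $M$ are the stationary solutions of the Ricci flow $\partial_tg=-2\Rc_g$, and their stability is governed by Perelman's functional
\begin{equation}
\lambda(g)=\inf\Big\{\int_M\big(R_g+|\nabla f|_g^2\big)e^{-f}dV_g\;;\;\int_Me^{-f}dV_g=1\Big\}.
\end{equation}
Clearly $\min R_g\leq\lambda(g)\leq\max R_g$. We recall from \cite{Pe,KL} that there is a unique minimizer $f=f_g$, which is smooth and solves
\begin{equation}\label{EL}
R_g+2\Lap_gf-|\nabla f|_g^2=\lambda(g),
\end{equation}
and that the negative $L^2(e^{-f}dV_g)$-gradient of $\lambda$ is
\begin{equation}
S_g=\Rc_g+\Hess_gf_g.
\end{equation}

The purpose of this article is to give a simpler proof of the main results of Haslhofer \cite{Has}. They consist of three theorems about $\lambda$ (A, B, C), from which three applications (D, E, F) follow. We keep his lettering and his hypothesis.

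\begin{assumption}
The metric $g_0$ on $M$ is Ricci-flat, and its infinitesimal Ricci-flat deformations are integrable.
\end{assumption}

The definition is recalled in Section \ref{gauge}. We fix $\alpha\in(0,1)$ and write $\Lap^Lh_{ij}=\Lap h_{ij}+2R_{ipjq}h_{pq}$ for the Lichnerowicz Laplacian of $g_0$.

\begin{thmA}[Local maxima]
Suppose $\Lap^L\leq0$. Then all metrics $g$ in a $C^{2,\alpha}$-neighborhood of $g_0$ satisfy $\lambda(g)\leq0$, with equality exactly when $\Rc_g=0$.
\end{thmA}

The condition $\Lap^L\leq0$ is necessary by \cite{CHI}, see \eqref{CHI} below. It is not needed for the next two theorems.

\begin{thmB}[{\L}ojasiewicz inequality]
There is a $c>0$ such that $\norm{S_g}_{L^2}\geq c|\lambda(g)|^{1/2}$ for all $g$ in a $C^{2,\alpha}$-neighborhood of $g_0$.
\end{thmB}

\begin{thmC}[Transversality]
There is a $c>0$ such that $\norm{S_g}_{L^2}\geq c\norm{\Rc_g}_{L^2}$ for all $g$ in a $C^{2,\alpha}$-neighborhood of $g_0$.
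\end{thmC}

Theorem C turns out to be independent of the Assumption. We will show that \emph{every} metric $g$ on $M$ satisfies
\begin{equation}\label{universal}
\int_M|\Rc_g|^2e^{-f_g}dV_g\leq(1+2\sqrt n)^2\int_M|S_g|^2e^{-f_g}dV_g.
\end{equation}
In particular, this supplies the nonintegrable transversality estimate asked for in the closing remark of \cite[Sec.~5]{Has}, with exponent one (see Remark \ref{nonint}).

Here are the applications. The second one was first proved by Sesum \cite{Se}.

\begin{corD}[Rigidity]
If $\Lap^L\leq0$, then any metric with $R\geq0$ that is sufficiently $C^{2,\alpha}$-close to $g_0$ is Ricci-flat.
\end{corD}

\begin{thmE}[Dynamical stability]
Suppose $\Lap^L\leq0$, let $k\geq3$, and let $\mathcal V$ be a $C^k$-neighborhood of $g_0$. Then any Ricci flow that starts sufficiently $C^{k+2}$-close to $g_0$ is defined for all $t\geq0$, never leaves $\mathcal V$, and tends exponentially fast to a Ricci-flat metric in $\mathcal V$.
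\end{thmE}

\begin{thmF}[Dynamical instability]
If $\Lap^L$ has a positive eigenvalue, then some nonstationary ancient Ricci flow converges smoothly to $g_0$ as $t\to-\infty$.
\end{thmF}

Let us compare with earlier proofs. The strategy of expanding an eigenvalue in the directions normal to the Ricci-flat metrics appears in Dai-Wang-Wei \cite{DWW}. In \cite{Has}, Theorem A rests on a uniform bound for the third variation of $\lambda$, obtained from resolvent expansions, and Theorems B and C rest on elliptic estimates for the first two variations of $f_g$. Kr\"oncke's extension to Einstein metrics \cite{Kr1} also estimates the third variation of the entropy and two variations of its minimizer; see \cite{Kr2} for a recent survey. Haslhofer-M\"uller \cite{HM} dispense with integrability in the dynamical theorems by applying the {\L}ojasiewicz-Simon theorem. They take local maximality as a hypothesis, and obtain an unspecified exponent and convergence modulo diffeomorphisms. Stolarski-Waldron \cite{SW} recently found a short parabolic proof of Sesum's theorem, which uses the Ricci-DeTurck flow in place of $\lambda$.

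Our proofs of A, B and C involve no variations of $\lambda$ or $f_g$, no {\L}ojasiewicz-Simon theorem and no flow. Besides integration by parts, they use standard linear elliptic theory and the inverse function theorem.

\begin{technical}
Since $\lambda$ is an infimum, Theorem A only requires a good test function. We write $g=\bar g+h$ with $\bar g$ Ricci-flat, and choose the function for which the weighted measure is the normalized volume of $\bar g$. The resulting integral is \emph{exactly} quadratic in $\bn h$ (Proposition \ref{identity}), so all that remains is to freeze its coefficients. The defect of the test function is also explicit, and this reduces Theorem B to Theorem C. For the latter, we observe that \eqref{EL} prescribes the weighted Laplacian of $f_g$ in terms of $S_g$, and that the curvature term in the weighted Bochner formula is again $S_g$.

The tools themselves are classical. The quadratic expression is Einstein's Lagrangian for metrics of fixed determinant \cite[\S15]{Ei}, fixing the measure is Perelman's device \cite{Pe}, and the weighted Bochner formula is that of Bakry-\'Emery \cite{BE}. Integrating against the background volume is familiar from local scalar curvature rigidity, see e.g.\ \cite{BM}. The passage from A, B, C to the applications follows \cite{Has,HM} and is included only for completeness.
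\end{technical}

Section \ref{identities} contains the two integral identities, and Section \ref{gauge} the decomposition $g=\bar g+h$. We deduce A, B, C and D in Section \ref{main}, and E and F in Section \ref{flow}. The appendix deals with a formally weaker definition of integrability.

\section{The functional and its minimizer}\label{identities}

In this section $g$ is an arbitrary smooth metric on $M$, $f=f_g$ and $S=S_g$. Unbarred operators and pointwise norms refer to $g$.

\begin{proposition}[A formula for $\lambda$]\label{identity}
Let $\bar g$ be a Ricci-flat metric of class $C^2$ on $M$. Put $h=g-\bar g$ and
\begin{equation}\label{defA}
A^k_{il}=\Gamma^k_{il}-\bar\Gamma^k_{il}=\tfrac12g^{kp}\big(\bn_ih_{lp}+\bn_lh_{ip}-\bn_ph_{il}\big).
\end{equation}
Let $dm=dV_{\bar g}/\Vol(\bar g)$, and define $\phi$ by $e^{-\phi}dV_g=dm$. Then $\partial_j\phi=A^k_{kj}$ and
\begin{equation}\label{formula}
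\lambda(g)=\int_Mg^{ij}A^k_{il}A^l_{jk}\,dm-\int_M|\nabla(f-\phi)|^2\,dm.
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from $\Gamma^k_{kj}=\partial_j\log\sqrt{\det g}$. As $\Rc_{\bar g}=0$, the Ricci tensor of $g$ is
\begin{equation*}
R_{ij}=\bn_kA^k_{ij}-\bn_iA^k_{kj}+A^k_{kl}A^l_{ij}-A^k_{il}A^l_{jk}.
\end{equation*}
By the first claim, the two middle terms add up to $-\nabla_i\nabla_j\phi$. Hence
\begin{equation*}
R+\Lap\phi=g^{ij}\bn_kA^k_{ij}-Q,\qquad Q:=g^{ij}A^k_{il}A^l_{jk}.
\end{equation*}
Since $\bn_kg^{ij}=-A^i_{kl}g^{lj}-A^j_{kl}g^{il}$, the divergence theorem for $\bar g$ gives $\int g^{ij}\bn_kA^k_{ij}\,dm=2\int Q\,dm$. The divergence theorem for $g$ gives $\int\Lap v\,dm=\int\langle\nabla v,\nabla\phi\rangle\,dm$ for all $v\in C^2(M)$. Taking $v=\phi$, we obtain
\begin{equation*}
\int_M\big(R+|\nabla\phi|^2\big)dm=\int_MQ\,dm.
\end{equation*}
Taking $v=f$ and integrating \eqref{EL}, we conclude that
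\begin{equation*}
\lambda(g)=\int_M\big(R+2\langle\nabla f,\nabla\phi\rangle-|\nabla f|^2\big)dm=\int_M\big(Q-|\nabla(f-\phi)|^2\big)dm.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}[The Hessian of the minimizer]\label{hessian}
In the norm of $L^2(e^{-f}dV_g)$ we have $\norm{\Hess f}\leq2\sqrt n\,\norm{S}$. In particular, \eqref{universal} holds.
\end{proposition}

\begin{proof}
Set $x=\norm{\Hess f}$ and $s=\norm S$. The operator $\Lap_f=\Lap-\langle\nabla f,\nabla\,\cdot\,\rangle$ is symmetric with respect to $e^{-f}dV_g$, and \eqref{EL} says that
\begin{equation*}
\Lap_ff=\Lap f-|\nabla f|^2=\lambda(g)-\tr S.
\end{equation*}
The left side is orthogonal to the constants, so $\norm{\Lap_ff}\leq\norm{\tr S}\leq\sqrt n\,s$. Consequently,
\begin{equation*}
\norm{\,|\nabla f|^2}=\norm{\Lap f-\Lap_ff}\leq\sqrt n\,(x+s).
\end{equation*}
Integrating the Bochner formula
\begin{equation*}
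\tfrac12\Lap_f|\nabla f|^2=|\Hess f|^2+\langle\nabla f,\nabla\Lap_ff\rangle+S(\nabla f,\nabla f),
\end{equation*}
we therefore get
\begin{equation}
x^2=\norm{\Lap_ff}^2-\int_MS(\nabla f,\nabla f)e^{-f}dV_g\leq2ns^2+\sqrt n\,sx.
\end{equation}
This means $(x-2\sqrt n\,s)(x+\sqrt n\,s)\leq0$, so $x\leq2\sqrt n\,s$. Since $\Rc=S-\Hess f$, the triangle inequality gives \eqref{universal}.
\end{proof}

\section{Gauge fixing and integrability}\label{gauge}

From now on, unlabeled norms and operators refer to $g_0$, and $D$ is its connection. Unless stated otherwise, $c,C>0$ depend only on $(M,g_0)$.

We first collect some standard linear facts (cf.\ \cite[Ch.~1.K, 12]{Be}). Let $K=\ker\Lap^L$ and let $L$ be the linearization of $\Rc$ at $g_0$. Since $g_0$ is Ricci-flat, we have $\dv\Lap^L=\Lap\dv$ and $\tr\Lap^L=\Lap\tr$, and
\begin{equation}\label{linric}
Lh=-\tfrac12\big(\Lap^Lh+\Hess\tr h\big)\qquad\text{if }\dv h=0.
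\end{equation}
If $\Lap\dv h=0$, then $\dv h$ is parallel, so $\int|\dv h|^2=-\int\langle h,D\dv h\rangle=0$. Thus the elements of $K$ are divergence-free. They also have constant trace, so they lie in $\ker L$. Conversely, if $\dv h=0$, then Bochner's formula and the trace of \eqref{linric} give $\norm{\Hess\tr h}_{L^2}=\norm{\Lap\tr h}_{L^2}=\norm{\tr Lh}_{L^2}$, whence
\begin{equation}\label{LcontrolsLich}
\norm{\Lap^Lh}_{L^2}\leq C\norm{Lh}_{L^2}.
\end{equation}
So $K=\ker\dv\cap\ker L$ is the space of \emph{infinitesimal Ricci-flat deformations}.

Let $N^{k,\alpha}$ be the space of divergence-free symmetric 2-tensors of class $C^{k,\alpha}$ that are $L^2$-orthogonal to $K$. For $h\in N^{2,\alpha}$, ellipticity of $\Lap^L$ and \eqref{LcontrolsLich} yield
\begin{equation}\label{elliptic}
\norm h_{H^2}\leq C\norm{Lh}_{L^2}.
\end{equation}
If $\Lap^L\leq0$, then $-\langle\Lap^Lh,h\rangle_{L^2}$ is bounded below both by $c\norm h_{L^2}^2$ and by $\norm{Dh}_{L^2}^2-C\norm h_{L^2}^2$, so in this case
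\begin{equation}\label{coercive}
\langle\Lap^Lh,h\rangle_{L^2}\leq-c\norm h_{H^1}^2.
\end{equation}
Let $\cX^{k,\alpha}$ be the space of $C^{k,\alpha}$ vector fields that are $L^2$-orthogonal to the Killing fields. The operator $X\mapsto\dv\mathcal L_Xg_0$ is elliptic and symmetric, and its kernel consists of the Killing fields. It is thus an isomorphism $\cX^{k+1,\alpha}\to\cX^{k-1,\alpha}$, which gives the Berger-Ebin splitting \cite{BeEb}
\begin{equation}\label{splitting}
C^{k,\alpha}(S^2T^*M)=\{\mathcal L_Xg_0\,;\,X\in\cX^{k+1,\alpha}\}\oplus K\oplus N^{k,\alpha}.
\end{equation}

As in \cite[Sec.~3]{Has}, \emph{integrability} means that there is a smooth family of Ricci-flat metrics $g_a(t)$, for $a$ in the unit ball of $K$ and $t$ near zero, with $g_a(0)=g_0$ and $\dot g_a(0)=a$. Then $g_a(t)=g_0+ta+t^2B(a,t)$ with $B$ smooth. Put $G(0)=g_0$ and
\begin{equation*}
G(a)=g_{a/(2|a|)}(2|a|)=g_0+a+4|a|^2B\big(\tfrac a{2|a|},2|a|\big).
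\end{equation*}
The last term has derivative $O(|a|)$. So $G$ is a $C^1$-map from a neighborhood of $0\in K$ to the $C^5$-metrics, with
\begin{equation}\label{family}
G(0)=g_0,\qquad dG(0)=\mathrm{id}_K,\qquad\Rc_{G(a)}=0.
\end{equation}
This is all that we use. Such a map also exists if the curves $g_a(\cdot)$ are only given one at a time, with no regularity in $a$, see Appendix \ref{curves}.

\begin{lemma}[Decomposition]\label{decomp}
Given $\eps>0$, every metric $g$ sufficiently $C^{2,\alpha}$-close to $g_0$ can be written as $g=\bar g+h$, where $\bar g$ is a Ricci-flat $C^{2,\alpha}$-metric, $h\in N^{2,\alpha}$, and $\norm{\bar g-g_0}_{C^2}+\norm h_{C^2}\leq\eps$.
\end{lemma}

\begin{proof}
For small $X\in\cX^{3,\alpha}$, the map $\psi_X(p)=\exp_pX(p)$ is a $C^{3,\alpha}$-diffeomorphism. Near the origin, define
\begin{equation*}
\Psi:\cX^{3,\alpha}\times K\times N^{2,\alpha}\to C^{2,\alpha}(S^2T^*M),\qquad\Psi(X,a,h)=\psi_X^*G(a)+h.
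\end{equation*}
In coordinates, $(\psi^*G)_{ij}=(G_{pq}\circ\psi)\,\partial_i\psi^p\partial_j\psi^q$. As $G$ takes values in $C^5$, Taylor's formula for $G_{pq}$ shows that $\Psi$ is $C^1$. (There is no loss of derivatives, because $h$ is not pulled back.) Its differential at the origin is $(X,a,h)\mapsto\mathcal L_Xg_0+a+h$, an isomorphism by \eqref{splitting}. Apply the inverse function theorem and set $\bar g=\psi_X^*G(a)$.
\end{proof}

\section{Maximality, transversality and the gradient inequality}\label{main}

\begin{proof}[Proof of Theorem A]
Write $g=\bar g+h$ as in Lemma \ref{decomp}. Replacing $g^{-1}$ by $g_0^{-1}$ and $\bn$ by $D$ in \eqref{defA}, we find in a $g_0$-orthonormal frame
\begin{equation*}
A^k_{il}=\tfrac12D_ih_{kl}+\tfrac12(D_lh_{ik}-D_kh_{il})+O(\eps)(|h|+|Dh|).
\end{equation*}
The first term is symmetric in $k,l$ and the second is antisymmetric. Therefore
\begin{equation*}
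g^{ij}A^k_{il}A^l_{jk}=-\tfrac14|Dh|^2+\tfrac12D_kh_{il}D_lh_{ik}+O(\eps)(|h|^2+|Dh|^2).
\end{equation*}
Since $\dv h=0$ and $\Rc_{g_0}=0$, commuting derivatives gives $-D_kD_lh_{ik}=R_{iplq}h_{pq}$. So the integral of the two main terms against $dV_{g_0}$ is $\frac14\langle\Lap^Lh,h\rangle_{L^2}$. Moreover, $\Vol(g_0)\,dm=(1+O(\eps))dV_{g_0}$. Dropping the last term in \eqref{formula} and using \eqref{coercive}, we get
\begin{equation}
\Vol(g_0)\,\lambda(g)\leq\tfrac14\langle\Lap^Lh,h\rangle_{L^2}+C\eps\norm h_{H^1}^2\leq-c\norm h_{H^1}^2
\end{equation}
for small $\eps$. Hence $\lambda(g)\leq0$, and $\lambda(g)=0$ forces $g=\bar g$, which is Ricci-flat. Conversely, $\lambda$ vanishes on Ricci-flat metrics.
\end{proof}

\begin{proof}[Proof of Corollary D]
We have $\lambda(g)\geq\min R_g\geq0$, so equality holds in Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem C]
It only remains to remove the weight from \eqref{universal}. By \eqref{EL}, the positive function $w=e^{-f_g/2}$ solves $4\Lap_gw=(R_g-\lambda(g))w$. For $g$ in a small $C^2$-neighborhood of $g_0$, this equation is uniformly elliptic with uniformly bounded coefficients. The Harnack inequality \cite[Thm.~8.20]{GT} gives $\max w\leq C\min w$. As $\int w^2dV_g=1$, it follows that $c\leq e^{-f_g}\leq C$.
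\end{proof}

\begin{proof}[Proof of Theorem B]
Again write $g=\bar g+h$ as in Lemma \ref{decomp}. The Ricci tensor is a smooth function of the 2-jet of the metric, and $\Rc_{\bar g}=0$. So the mean value theorem along $\bar g+th$ gives the pointwise bound
\begin{equation*}
|\Rc_g-Lh|\leq C\eps\big(|h|+|Dh|+|D^2h|\big).
\end{equation*}
For small $\eps$, this and \eqref{elliptic} imply $\norm h_{H^2}\leq C\norm{\Rc_g}_{L^2}$. Next, integration by parts and the Poincar\'e inequality, whose constant is uniform near $g_0$, give
\begin{equation*}
\norm{df_g}_{L^2}\leq C\norm{\Lap_gf_g}_{L^2}=C\norm{\tr_g(S_g-\Rc_g)}_{L^2}.
\end{equation*}
Finally, $|A|+|d\phi|\leq C(|h|+|Dh|)$ in Proposition \ref{identity}. Thus \eqref{formula} and Theorem C yield
\begin{equation*}
|\lambda(g)|\leq C\big(\norm h_{H^1}^2+\norm{df_g}_{L^2}^2\big)\leq C\big(\norm{\Rc_g}_{L^2}^2+\norm{S_g}_{L^2}^2\big)\leq C\norm{S_g}_{L^2}^2.\qedhere
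\end{equation*}
\end{proof}

\section{Consequences for the Ricci flow}\label{flow}

We argue as in \cite[Sec.~5]{Has}, using interpolation as in \cite{HM}. Fix $k\geq3$, and let $\cB$ be the closed $C^k$-ball of small radius $\eps$ around $g_0$. Constants may now depend on $k$. We use two standard facts \cite[Sec.~7, 8]{Ham}. A Ricci flow continues as long as its curvature is bounded, in particular while it lies in $\cB$. And a bound for $|\Rm|$ on $[0,T]$ gives bounds for all $|\nabla^j\Rm|$ on $[1,T]$ that do not depend on $T$.

For a flow in $\cB$, write $\lambda(t)=\lambda(g(t))$. Perelman's formula $\lambda'=2\int|S_g|^2e^{-f_g}dV_g$ \cite{Pe,KL} and Theorems B and C give
\begin{equation}\label{ode}
\lambda'\geq c|\lambda|,\qquad\lambda'\geq c\norm{\Rc}_{L^2}^2.
\end{equation}

\begin{lemma}[Bounded times]\label{short}
Let $T<\infty$. If $\delta=\norm{g(0)-g_0}_{C^{k+2}}$ is small enough, then the flow exists on $[0,T]$ and satisfies $\norm{g(t)-g_0}_{C^k}\leq C_T\delta$ there.
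\end{lemma}

\begin{proof}
Both $U=\Rm$ and $U=\Rc$ solve equations of the form $\partial_tU=\Lap_gU+\Rm*U$. Hence, with norms taken in $g(t)$,
\begin{equation*}
(\partial_t-\Lap_g)|\nabla^jU|^2\leq C\sum_{i\leq j}|\nabla^i\Rm||\nabla^{j-i}U||\nabla^jU|.
\end{equation*}
As long as $t\leq T$ and the flow stays in $\cB$, the maximum principle and induction on $j$ bound $|\nabla^j\Rm|$ for $j\leq k$. Applied to $\sum_{j\leq k}|\nabla^j\Rc|^2$, the maximum principle then gives $\norm{\partial_tg}_{C^k}\leq C_T\delta$. For small $\delta$ the flow therefore cannot reach $\partial\cB$ by time $T$, and the claim follows.
\end{proof}

\begin{lemma}[Long times]\label{long}
Suppose $g(t)\in\cB$ and $\lambda(t)\neq0$ for $t\in[0,T]$. Then, for $j\geq k$ and $1\leq s\leq t\leq T$,
\begin{equation*}
\norm{g(t)-g(s)}_{C^j}\leq C_j\max\{|\lambda(s)|,|\lambda(t)|\}^{1/4},
\end{equation*}
where $C_j$ depends only on $g_0$, $j$ and an upper bound for $\norm{g(1)}_{C^j}$.
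\end{lemma}

\begin{proof}
Let $r_j(t)=\norm{\Rc}_{C^j(g(t))}$. For $t\geq1$, integration by parts and the derivative bounds give $\norm{\nabla^i\Rc}_{L^2}^2\leq C_i\norm{\Rc}_{L^2}$ for all $i$. The Sobolev constants are uniform on $\cB$, so by \eqref{ode}
\begin{equation}\label{interp}
r_j\leq C_j\norm{\Rc}_{L^2}^{1/2}\leq C_j(\lambda')^{1/4}\leq C_j\lambda'|\lambda|^{-3/4}.
\end{equation}
Thus $\int_s^tr_j\leq C_j\max\{|\lambda(s)|,|\lambda(t)|\}^{1/4}$, which is uniformly bounded. Converting $\nabla$ into $D$ gives $\norm{\partial_tg}_{C^j}\leq Cr_j(1+\norm g_{C^j})$, with $C$ depending on $j$ and a bound for $\norm g_{C^{j-1}}$. By induction and Gronwall's inequality, $\norm g_{C^j}\leq C_j$ on $[1,T]$. So $\norm{\partial_tg}_{C^j}\leq C_jr_j$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem E]
We may assume that $\cB\subset\mathcal V$ and that Theorem A holds on $\cB$. If $g(0)$ is sufficiently $C^{k+2}$-close to $g_0$, then $\norm{g(t)-g_0}_{C^k}\leq\eps/4$ for $t\leq1$ by Lemma \ref{short}. While the flow stays in $\cB$ we have $\lambda\leq0$, so $|\lambda(t)|\leq e^{-ct}|\lambda(0)|$ by \eqref{ode}. If $\lambda$ reaches zero, the flow is stationary from then on, by Theorem A. In either case Lemma \ref{long} gives
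\begin{equation*}
\norm{g(t)-g(s)}_{C^j}\leq C_je^{-cs/4}|\lambda(0)|^{1/4}\qquad(1\leq s\leq t)
\end{equation*}
as long as the flow stays in $\cB$. The constant $C_k$ is independent of the flow, and $|\lambda(0)|\leq\max|R_{g(0)}|$, so we can arrange $C_k|\lambda(0)|^{1/4}\leq\eps/4$. Then the flow never reaches $\partial\cB$. It exists for all time and converges exponentially in every $C^j$ to a metric in $\cB$. The limit is a fixed point of the flow, hence Ricci-flat.
\end{proof}

\begin{proof}[Proof of Theorem F]
Let $\Lap^Lh=\kappa h$ with $\kappa>0$ and $h\neq0$. Then $\Lap\dv h=\kappa\dv h$, so $\dv h=0$. For divergence-free $h$, the second variation formula of Cao-Hamilton-Ilmanen \cite{CHI} states that
\begin{equation}\label{CHI}
\lambda(g_0+\tau h)=\frac{\tau^2}{4\Vol(g_0)}\langle\Lap^Lh,h\rangle_{L^2}+o(\tau^2).
\end{equation}
Thus, for large $i$, the flow $g_i(t)$ starting at $g_0+h/i$ has $\lambda>0$. Since $\lambda$ is bounded on $\cB$, \eqref{ode} forces this flow to reach $\partial\cB$ at some first time $t_i$, and $\lambda(g_i(t))\leq Ce^{c(t-t_i)}$ for $t\leq t_i$. Lemma \ref{short}, which holds for every $k\geq3$, shows that $t_i\to\infty$ and that $g_i(1)\to g_0$ smoothly. By Lemma \ref{long},
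\begin{equation*}
\norm{g_i(t_i+t)-g_i(1)}_{C^j}\leq C_je^{ct/4}\qquad(1-t_i\leq t\leq0),
\end{equation*}
with $C_j$ independent of $i$. By Arzel\`a-Ascoli, a subsequence of $g_i(t_i+\cdot)$ converges smoothly on compact time intervals to a Ricci flow $g(t)$, $t\leq0$, with $\norm{g(t)-g_0}_{C^j}\leq C_je^{ct/4}$. It is not stationary, because $g(0)\in\partial\cB$.
\end{proof}

\begin{remark}\label{nonint}
Without integrability, the second inequality in \eqref{ode} still holds, by \eqref{universal}. The first is replaced by $\lambda'\geq c|\lambda|^{2-2\theta}$ for some $\theta\in(0,\frac12]$ \cite[Thm.~1.3]{HM}. Interpolating with exponent $1-\theta$ in \eqref{interp} gives $r_j\leq C_j\lambda'|\lambda|^{\theta^2-1}$, so Lemma \ref{long} holds with $\theta^2$ in place of $1/4$. Hence, apart from the exponential rate, the conclusion of Theorem E holds for every Ricci-flat local maximizer of $\lambda$, with no need to pull back by diffeomorphisms.
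\end{remark}

\appendix

\section{Integrability along single curves}\label{curves}

Suppose only that each $b\in K$ is the initial velocity of some smooth curve $\gamma(t)$ of Ricci-flat metrics with $\gamma(0)=g_0$. We recover \eqref{family} by Koiso's analyticity argument \cite{Ko}.

Let $\pi$ be the projection onto the last summand of \eqref{splitting}. Near the origin, the map
\begin{equation*}
K\times N^{5,\alpha}\to N^{3,\alpha},\qquad(a,h)\mapsto\pi\Rc_{g_0+a+h}
\end{equation*}
is real analytic. By \eqref{linric}, its differential at the origin is $(a,h)\mapsto-\frac12\Lap^Lh$. This is an isomorphism in $h$, since $\Lap^L$ is invertible on $K^\perp$ and $\dv\Lap^Lh=0$ is equivalent to $\dv h=0$. By the analytic implicit function theorem, the zero set is locally the graph of an analytic map $h=\nu(a)=O(|a|^2)$. Put $G(a)=g_0+a+\nu(a)$. We have to show that the analytic map $\rho(a)=\Rc_{G(a)}$ vanishes near $0$.

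Given $b$ and $\gamma$, consider the $C^1$-map
\begin{equation*}
\mathbb R\times\cX^{6,\alpha}\to\cX^{4,\alpha},\qquad(t,X)\mapsto\dv\big(\psi_X^*\gamma(t)\big).
\end{equation*}
It vanishes at the origin, where its $X$-derivative is the isomorphism $X\mapsto\dv\mathcal L_Xg_0$ and its $t$-derivative is $\dv b=0$. So there is a $C^1$-curve $X(t)=o(t)$ for which $\psi_{X(t)}^*\gamma(t)$ lies in $g_0+K+N^{5,\alpha}$. These metrics are Ricci-flat and have initial velocity $b$, so they equal $G(a(t))$ with $a(t)=tb+o(t)$. If the Taylor series of $\rho$ had a first nonzero homogeneous term $P$, of degree $d$, then
\begin{equation*}
0=\rho(a(t))=t^dP(b)+o(t^d).
\end{equation*}
Thus $P(b)=0$ for every $b\in K$, a contradiction.

\end{document}
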